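\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title{Prescribing nodal sets without changing the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a closed Riemannian $n$-manifold and ask which hypersurfaces are nodal sets of the first nontrivial eigenfunction of $\De u=-\la\rho u$ when only the density $\rho$ may be chosen. Our main result is that every separating hypersurface occurs if and only if $n\geq5$. In these dimensions we obtain an exact converse to Courant's theorem, while for $n\leq4$ every isotopy class contains hypersurfaces that no density can produce. As an application, we show that in complex dimension at least three every Kähler class contains a metric whose first nodal set is $C^1$-close to any given separating hypersurface.
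\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let $\rho$ be a \emph{density}, that is, a smooth positive function on $M$. The normal modes of the corresponding inhomogeneous membrane solve
\begin{equation}\label{eq}
\De u_k=-\la_k\rho\, u_k\,,\qquad 0=\la_0<\la_1\leq\la_2\leq\cdots
\end{equation}
We are interested in the possible shapes of the nodal sets $u_k^{-1}(0)$ for a fixed $k$, a subject that goes back to questions of Payne and Yau~\cite{Yau}.

If the metric is free, there are essentially no restrictions. On surfaces this was shown by Komendarczyk~\cite{Komen} and Lisi~\cite{Lisi} (see also~\cite{Krauz}). For $n\geq3$, Enciso and Peralta-Salas~\cite{EP} proved that any connected separating hypersurface is the first nodal set of some metric. Together with Steinerberger~\cite{EPS}, they later showed that the conformal class can be fixed, at the price of a $C^0$-small deformation of the hypersurface. These two papers follow an idea of Colin de Verdi\`ere~\cite{Colin}: one makes the Dirichlet integral degenerate on part of the manifold. To get the hypersurface exactly, \cite{EP} then pulls the metric back by a diffeomorphism.

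The question we address is whether this flexibility survives when the metric cannot be touched at all, so that neither device is available. On a surface, choosing $\rho$ in~\eqref{eq} is the same as choosing a metric in a conformal class, and the work of Karpukhin and Stern~\cite{KS} shows that~\eqref{eq} is a natural higher-dimensional counterpart of that problem. The answer turns out to depend on the dimension, and on nothing else.

We say that a nonempty hypersurface $\Si\subset M$, not necessarily connected, is \emph{dividing} if it is the zero set of a smooth function that has $0$ as a regular value. The components of $M\backslash\Si$ are its \emph{regions}. Regular nodal sets are dividing, and a connected separating hypersurface is dividing with two regions. By Courant's theorem, the nodal set of $u_k$ has at most $k+1$ regions.

\begin{theorem}\label{T.main}
Let $\Si$ be a dividing hypersurface of $(M,g)$ with $k+1$ regions.
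\begin{enumerate}
\item If $n\geq5$, there is a density for which $\la_k$ is simple and $u_k^{-1}(0)=\Si$.
\item If $n\leq4$, then for every $l\geq1$ there is a hypersurface, isotopic and arbitrarily $C^0$-close to $\Si$, that is not the nodal set of an eigenfunction with eigenvalue at most $\la_l$ for any density.
\end{enumerate}
In particular, every connected separating hypersurface is the nodal set of $u_1$ for some density if and only if $n\geq5$.
\end{theorem}

It is easy to make $\Si$ the nodal set of \emph{some} eigenfunction. The difficulty is to control the position of the eigenvalue in the spectrum. We do so by concentrating the density near one curve in each region. At distance $r$ from the curve the eigenfunction has size $r^{3-n}$, so the integral of its square across the curve behaves like $\int_0 r^{4-n}\,dr$. For $n\geq5$ this diverges, and the curve acts as a perfectly conducting wire that forces its whole region to vibrate as one piece. For $n\leq4$ we show that no density has this effect, so that a nodal domain cannot be held together by a very thin neck.

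The first part of the theorem has a consequence for the Laplace--Beltrami operator in a class of metrics where the constructions of~\cite{EP,EPS} are not available:

\begin{theorem}\label{T.Kahler}
Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $m\geq3$, and let $\Si$ be a dividing hypersurface with $k+1$ regions. There is a Kähler form cohomologous to $\omega$ whose $k^{\mathrm{th}}$ Laplace eigenvalue is simple and whose $k^{\mathrm{th}}$ nodal set is an arbitrarily $C^1$-small deformation of $\Si$.
\end{theorem}

The second part shows that the analogous statement is false in complex dimension one. It also gives obstructions for conformal metrics of nonnegative scalar curvature in dimensions three and four (Proposition~\ref{P.conformal}).

Finally, recall that Payne's problem asks whether the second Dirichlet nodal set must reach the boundary. Lin and Ni~\cite{LN} showed that it need not if one adds a potential, and Freitas~\cite{Freitas} and~\cite{EP} did so by changing the metric. In high dimensions one can keep both the domain and the Euclidean Laplacian (see Proposition~\ref{P.Dirichlet}):

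\begin{theorem}\label{T.Payne}
Let $D\subset\RR^n$ be a smooth bounded domain, $n\geq5$. Any closed connected hypersurface contained in $D$ is the nodal set of the second Dirichlet eigenfunction of $\De u=-\la\rho u$ for some density $\rho$.
\end{theorem}

Two cases are not settled here. We do not know whether, for $n=3,4$, every isotopy class contains some hypersurface that is realized by a density, and our proof of Theorem~\ref{T.Kahler} does not cover Kähler surfaces.

\section{Proof of the main theorem in dimension five and higher}\label{S.high}

In this section we prove part~(i) of Theorem~\ref{T.main}, so $n\geq5$. For a function $V$ we write
\[
Q_V(\vp):=\int_M\big(|\nabla\vp|^2-V\vp^2\big)\,,
\]
and we denote by $N(V)$ the largest dimension of a subspace of $H^1(M)$ on which $Q_V\leq0$. If $\rho$ is a density, $N(\rho)$ is the number of eigenvalues of~\eqref{eq} in $[0,1]$. Our goal is to find a solution of $\De u+\rho u=0$ with nodal set $\Si$ and $N(\rho)\leq k+1$.

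Let $\cG(x,y)$ be the Green's function of $M$, with the additive constant chosen so that $\cG$ is bounded above and below by positive multiples of $\operatorname{dist}(x,y)^{2-n}$. We identify functions with measures and set $\cG\si:=\int\cG(\cdot,y)\,d\si(y)$, so that $-\De\cG\si=\si$ whenever $\si$ has zero total mass.

Call $\Om_0,\dots,\Om_k$ the regions of $\Si$, and let $s_j=\pm1$ be the sign on $\Om_j$ of a function defining $\Si$. Let $d$ be the corresponding signed distance to $\Si$ and $U_\de:=\{|d|<\de\}$. Functions on $\Si$ are extended so as to be constant along normal geodesics.

\subsubsection*{Step 1: A model function}

Set $f_0:=d+a_2d^2+a_3d^3$. The functions $a_2,a_3$ on $\Si$ can be chosen, one after the other, so that $\De f_0=-d+O(d^2)$. Then $-\De f_0/f_0$ is smooth near $\Si$ and equals $1$ on $\Si$.

Take a smooth odd function $F$ that is the identity near $0$, is concave and nondecreasing on $[0,\infty)$, and is constant on $[t_0,\infty)$. If $t_0$ is small, $F(f_0)$ extends by constants to a smooth function $f$ on $M$ with zero set $\Si$. Since $\De f=F'\De f_0+F''|\nabla f_0|^2$, we have
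\[
s_jf>0\quad\text{and}\quad -s_j\De f\geq0\quad\text{in }\Om_j\,,\qquad
\tfrac12\leq-\frac{\De f}f\leq2\quad\text{in }U_{\de_0}
\]
for some $\de_0>0$. In the rest of this section, $C$ and $C_i$ denote constants that depend only on $(M,g)$, $\Si$ and $f$.

\subsubsection*{Step 2: Moving the sources onto curves}

Fix a small $\de<\de_0/2$ and a smooth function $0\leq\zeta\leq1$ that equals $1$ in $U_{\de/2}$ and is supported in $U_\de$. Let $\nu_j$ be the restriction of $(1-\zeta)|\De f|$ to $\Om_j$. Its mass $m_j$ satisfies $C^{-1}\leq m_j\leq C$, and $\cG\nu_j\leq C$.

Let $\mu_j\geq0$ be smooth functions of mass $m_j$ supported in $\Om_j\backslash U_{\de/3}$, and put
\[
\mu:=\sum_j\mu_j\,,\qquad e:=\sum_js_j\,\cG(\mu_j-\nu_j)\,.
\]
The function $e$ is harmonic in $U_{\de/3}$. To cancel its values on $\Si$ we use
\[
c:=\zeta_1\,(\alpha+\alpha'd^2)\,,\qquad \alpha:=e|_\Si\,,\qquad \alpha':=-\tfrac12(\De\alpha)|_\Si\,,
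\]
where $\zeta_1$ is a fixed cutoff that is supported in $U_{\de/4}$ and equals $1$ near $\Si$. Thus $c=e$ and $\De c=0$ on $\Si$. The function $u:=f+e-c$ vanishes on $\Si$ and satisfies
\[
-\De u=\sum_js_j\mu_j+\beta f\,,\qquad \beta:=\frac{-\zeta\De f+\De c}{f}\,,
\]
where $\beta$ is smooth and supported in $U_\de$.

We claim that, if each $\mu_j$ is close enough to $\nu_j$ in the weak topology of measures (depending on $\de$), then
\begin{gather}
0\leq\beta\leq3\,,\qquad \beta>0\ \text{ in }U_{\de/2}\,,\qquad s_ju\geq\tfrac12|f|\ \text{ in }\Om_j\,,\label{sign}\\
\big||u|-\cG\mu_j\big|\leq C\quad\text{and}\quad\cG\mu_l\leq C\quad\text{in }\Om_j\,,\ \text{ for }l\neq j\,.\label{bounded}
\end{gather}
To see this, let $\mu_j\to\nu_j$ weakly. As $\cG$ is smooth off the diagonal, $e$ and $c$ tend to $0$ in $C^\infty(\overline{U_{\de/4}})$. Since $e-c$ and $\De c$ vanish on $\Si$, it follows that $u/f\to1$ and $\De c/f\to0$ uniformly in $U_{\de/4}$. For the same reason, $\cG\mu_l\to\cG\nu_l$ uniformly in $\Om_j$ when $l\neq j$.

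It remains to control $\cG\mu_j$ from below. The kernel $\cG^T:=\min\{\cG,T\}$ is continuous, so $\cG\mu_j\geq\cG^T\mu_j\to\cG^T\nu_j$ uniformly. Moreover, $\cG^T\nu_j\to\cG\nu_j$ uniformly as $T\to\infty$ because $\nu_j$ is bounded. Hence $\cG\mu_j\geq\cG\nu_j-o(1)$ on $M$. As $|f|$ is bounded below outside $U_{\de/4}$, this gives~\eqref{sign}, and~\eqref{bounded} then follows from the definition of $u$.

Consequently $u^{-1}(0)=\Si$ and $\De u+\rho u=0$, where
\[
\rho:=\frac\mu{|u|}+\rho_b\,,\qquad \rho_b:=\frac{\beta f}u
\]
is smooth and nonnegative. The term $\rho_b$ is supported in $U_\de$, and
\begin{equation}\label{rhob}
0\leq\rho_b\leq6\,,\qquad \rho_b\,\cG\mu\leq\rho_b\,(|u|+C)\leq C\,.
\end{equation}

Let us now choose the functions $\mu_j$. The set $\Om_j\backslash U_{\de/2}$ is connected, so it contains a Lipschitz path $\gamma_j$, parametrized by $[0,1]$, such that $m_j(\gamma_j)_*dt$ is as close to $\nu_j$ as we wish. Indeed, one approximates $\nu_j$ by finitely many atoms, and lets the path wait at each atom for the appropriate time and move quickly between them. The path does not need to be injective. With $\gamma_j$ fixed, we set
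\[
\mu_j:=m_j\int_0^1\kappa_\ep(\gamma_j(t),\cdot)\,dt\,,
\]
where $\kappa_\ep$ is a smooth kernel such that $\kappa_\ep(y,\cdot)$ is a probability density supported in the ball $B(y,\ep)$. Then \eqref{sign}--\eqref{rhob} hold for all small $\ep$.

\subsubsection*{Step 3: A Poincar\'e inequality on the curves}

This is where the assumption $n\geq5$ is used. The inequality below is a variant of the fact, due to Bourgain, Brezis and Mironescu~\cite{BBM}, that a function on an interval is constant if $\iint|w(x)-w(y)|^2|x-y|^{-3}\,dx\,dy$ is finite.

\begin{lemma}\label{L.wire}
There are constants $\Lambda_\ep$, with $\Lambda_\ep\to\infty$ as $\ep\to0$, such that every $w\in L^2(\mu_j)$ with mean value $a$ satisfies
\[
E_j(w):=\frac12\iint\cG(x,y)\,\big(w(x)-w(y)\big)^2\,d\mu_j\,d\mu_j\geq\Lambda_\ep\int(w-a)^2\,d\mu_j\,.
\]
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $\gamma_j$ and take an integer $2\leq J\leq1/\ep$. Dividing $[0,1]$ into $J$ equal intervals, we write $\mu_j=(m_j/J)\sum_{i=1}^JP_i$ with probability measures $P_i$. Any two points in the supports of $P_i$ and $P_{i+1}$ are at distance at most $r_J:=(2L+2)/J$.

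The numbers
\[
D_{il}:=\Big(\iint\big(w(x)-w(y)\big)^2\,dP_i(x)\,dP_l(y)\Big)^{1/2}
\]
satisfy the triangle inequality. Hence $D_{il}^2\leq2JS$ for all $i,l$, where $S:=\sum_{i<J}D_{i,i+1}^2$. Averaging over $i$ and $l$, we get $\int(w-a)^2d\mu_j\leq m_jJS$, and therefore
\[
\iint_{\operatorname{dist}(x,y)\leq r_J}\big(w(x)-w(y)\big)^2\,d\mu_j\,d\mu_j\geq\frac{m_j^2}{J^2}\,S\geq\frac{m_j}{J^3}\int(w-a)^2\,d\mu_j\,.
\]
Now let $J$ range over the powers of two in $[2,1/\ep]$. Summing a geometric series,
\[
\cG(x,y)\geq C^{-1}\sum_Jr_J^{2-n}\,\mathbf 1_{\{\operatorname{dist}(x,y)\leq r_J\}}\,.
\]
So we can take $\Lambda_\ep:=C^{-1}(2L+2)^{2-n}\sum_JJ^{n-5}$, which diverges as $\ep\to0$.
\end{proof}

\subsubsection*{Step 4: Counting the eigenvalues}

We shall show that $N(\rho)\leq k+1$ if $\de$, and then $\ep$, are small enough. Suppose that $Q_\rho\leq0$ on a space of dimension $k+2$. For $\vp$ in this space, let $w:=\vp/|u|$ on $\supp\mu$, and let $a_j$ be the mean value of $w$ with respect to $\mu_j$. We can choose $\vp\neq0$ so that
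\begin{equation}\label{conds}
\int_M\rho\vp=0\,,\qquad a_1=\cdots=a_k=0\,.
\end{equation}
The function $\si:=\rho\vp=w\mu+\rho_b\vp$ is not identically zero, since otherwise $Q_\rho(\vp)\leq0$ would make $\vp$ a nonzero constant. As in the Birman--Schwinger principle,
\[
\int\rho\vp^2=\int\nabla\vp\cdot\nabla\cG\si\leq\|\nabla\vp\|_{L^2}\,\langle\si,\cG\si\rangle^{1/2}\leq\Big(\int\rho\vp^2\Big)^{1/2}\langle\si,\cG\si\rangle^{1/2}\,,
\]
so that
\begin{equation}\label{BS}
\int\rho\vp^2-\langle\si,\cG\si\rangle\leq0\,.
\end{equation}

Let us estimate the left-hand side from below. Set
\[
W:=\int w^2\,d\mu\,,\qquad W_0:=\sum_j\int(w-a_j)^2\,d\mu_j\,,\qquad B:=\int\rho_b\vp^2\,,
\]
and note that $\int\rho\vp^2=\int w^2|u|\,d\mu+B$. We have the identity
\[
\langle w\mu_j,\cG(w\mu_j)\rangle=\int w^2\,\cG\mu_j\,d\mu_j-E_j(w)\,.
\]
The terms $\langle w\mu_j,\cG(w\mu_l)\rangle$ with $j\neq l$ are at most $CW$, by~\eqref{bounded} and the inequality $2|w(x)w(y)|\leq w(x)^2+w(y)^2$. Hence \eqref{bounded} and Lemma~\ref{L.wire} give
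\[
\int w^2|u|\,d\mu-\langle w\mu,\cG(w\mu)\rangle\geq\Lambda_\ep W_0-CW\,.
\]
In the same way,
\[
\langle\rho_b\vp,\cG(\rho_b\vp)\rangle\leq B\,\sup_M\cG\rho_b\leq\tfrac14B
\]
for small $\de$, because $\rho_b\leq6$ is supported in $U_\de$. For the mixed term we use the Cauchy--Schwarz inequality $(\cG(w\mu))^2\leq\cG\mu\cdot\cG(w^2\mu)$ together with~\eqref{rhob}:
\[
2\langle\rho_b\vp,\cG(w\mu)\rangle\leq\tfrac14B+4\int\rho_b\,\cG\mu\cdot\cG(w^2\mu)\leq\tfrac14B+CW\,.
\]
Lastly, \eqref{conds} says that $m_0a_0=-\int\rho_b\vp$. Since $\int\rho_b\leq C\de$, this yields
\[
W=W_0+m_0a_0^2\leq W_0+C\de B\,.
\]
Putting everything together,
\[
\int\rho\vp^2-\langle\si,\cG\si\rangle\geq(\Lambda_\ep-C_1)\,W_0+\big(\tfrac12-C_2\de\big)B\,,
\]
with $C_1,C_2$ independent of $\de$, of the paths and of $\ep$.

We now fix $\de$ with $C_2\de<\frac12$, then the paths, and then $\ep$ with $\Lambda_\ep>C_1$. Inequality~\eqref{BS} forces $W_0=B=0$, and hence $W=0$ and $\si=0$. This contradiction proves that $N(\rho)\leq k+1$.

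\subsubsection*{Step 5: Making the density positive}

So far $\rho$ is only known to be positive in $U_{\de/2}$. Take a smooth function $\chi$ that vanishes in $U_{\de/8}$ and satisfies $-\De\chi=s_j$ in $\Om_j\backslash U_{\de/4}$. It can be obtained by cutting off solutions of the Dirichlet problem in the regions.

For small $t>0$, the function $u_t:=u+t\chi$ has zero set $\Si$, and $\rho_t:=-\De u_t/u_t$ is smooth and strictly positive. Moreover, $\rho_t\to\rho$ uniformly as $t\to0$. The condition $N(V)\leq k+1$ means that the $(k+2)^{\mathrm{th}}$ eigenvalue of $-\De-V$ is positive, so it is open in $C^0$. Thus $N(\rho_t)\leq k+1$ for small $t$.

For the density $\rho_t$ we therefore have $\la_{k+1}>1$. On the other hand, $u_t$ is an eigenfunction with eigenvalue $1$ and $k+1$ nodal domains, so $\la_{k-1}<1$ by Courant's theorem. Hence $\la_k=1$ is simple and $u_k$ is a multiple of $u_t$. This proves part~(i) of Theorem~\ref{T.main}.

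\section{Proof of the main theorem in dimension at most four}\label{S.low}

Here $2\leq n\leq4$. We will prove Theorem~\ref{T.low} below, which contains part~(ii) of Theorem~\ref{T.main}. If an eigenvalue is low, then one of any few disjoint balls carries a positive solution $h$ of the same equation. The idea is to estimate the ratio $u/h$ independently of the density, and then to show that it cannot have a certain sign pattern.

The first three steps take place in an open subset $O$ of $\RR^n$. We consider a smooth symmetric matrix $A(x)$ with eigenvalues in $[\Lambda^{-1},\Lambda]$, and smooth functions $h>0$ and $w$ such that
\begin{equation}\label{hw}
\mu:=-\Div(A\nabla h)\geq0\,,\qquad \Div(h^2A\nabla w)=0\,.
\end{equation}
The constants $C$ depend only on $n$ and $\Lambda$, and $B_r:=B(0,r)$.

We will use two classical estimates, valid when $B(x,4r)\subset O$. The first is the weak Harnack inequality~\cite[Theorem 8.18]{GT},
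\begin{equation}\label{weak}
r^{-n}\int_{B(x,r)}h\leq C\inf_{B(x,r)}h\,.
\end{equation}
The second is the two-sided potential estimate~\cite[Theorem 1.6]{KM},
\begin{equation}\label{Wolff}
C^{-1}I(x,r)\leq h(x)\leq C\inf_{B(x,r)}h+C\,I(x,2r)\,,\qquad I(x,r):=\int_0^r\frac{\mu(B(x,t))}{t^{n-1}}\,dt\,.
\end{equation}
In particular, $\mu(B(x,r/2))\leq Cr^{n-2}h(x)$.

\subsubsection*{Step 1: Choice of a cutoff function}

In dimension four $h^2$ has no uniform $L^1$ bound, so the usual Caccioppoli inequality is of no direct use. As in the work of Bella and Sch\"affner~\cite{BS} on nonuniformly elliptic equations, we place the gradient of the cutoff on well-chosen spheres.

Suppose that $B_{60}\subset O$ and normalize $\inf_{B_3}h=1$, so that $\mu(B_3)\leq C$. Consider
\[
G:=\big\{x\in B_2:\ \mu(B(x,t))\leq C_0t\ \text{ for all }t\leq1\big\}\,.
\]
By Vitali's lemma, $B_2\backslash G$ is covered by balls whose radii add up to at most $5\mu(B_3)/C_0$. We can therefore fix $C_0=C_0(n,\Lambda)$ and a compact set $T\subset(1,2)$ of measure at least $\frac12$ such that $G$ contains all the spheres $\{|x|=t\}$ with $t\in T$. The Lipschitz function
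\[
\theta(x):=\frac{|T\cap[|x|,\infty)|}{|T|}
\]
equals $1$ in $B_1$, is supported in $B_2$, and satisfies $|\nabla\theta|\leq2\cdot\mathbf 1_G$.

We claim that, for $y\in B_{5/2}$ and $s\leq\frac12$,
\begin{equation}\label{h2}
\int_{G\cap B(y,s)}h^2\leq Cs^{n-1}h(y)^2\,.
\end{equation}
Indeed, $h(x)\leq Ch(y)+CI(x,2s)$ for $x\in B(y,s)$, by~\eqref{Wolff}. For $t\leq2s$, the definition of $G$ and Fubini's theorem give
\[
\int_{G\cap B(y,s)}\mu(B(x,t))^2\,dx\leq Ct\cdot t^n\mu(B(y,3s))\leq Ct^{n+1}s^{n-2}h(y)\,.
\]
By Minkowski's inequality,
\[
\int_{G\cap B(y,s)}I(x,2s)^2\,dx\leq Cs^{n-2}h(y)\Big(\int_0^{2s}t^{\frac{3-n}2}\,dt\Big)^2\leq Cs^3h(y)\,.
\]
The last integral converges because $n\leq4$. Since $s^3\leq s^{n-1}$ and $h(y)\geq1$, we obtain~\eqref{h2}. By~\eqref{weak}, each ball of radius $\frac14$ in $B_3$ contains a point where $h\leq C$, so~\eqref{h2} also gives $\int_Gh^2\leq C$.

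Let $v$ be a Lipschitz function and let $v_s(x)$ be its average over $B(x,s)$. The Poincar\'e inequality and~\eqref{h2} show that, for $s\leq\frac12$,
\[
\int_Gh^2|v_{s/2}-v_s|^2\leq Cs^{2-n}\int_Gh(x)^2\int_{B(x,s)}|\nabla v(y)|^2\,dy\,dx\leq Cs\int_{B_3}h^2|\nabla v|^2\,.
\]
We add the square roots of these inequalities for $s=2^{-i}\de$, $i\geq0$, and use that $v_\de^2\leq C\de^{-n}\int_{B_3}v^2$ on $G$. The result is that, for all $\de\leq\frac12$,
\begin{equation}\label{trace}
\int_Gh^2v^2\leq C\de\int_{B_3}h^2|\nabla v|^2+C\de^{-n}\int_{B_3}v^2\,.
\end{equation}

\subsubsection*{Step 2: Estimates for the ratio}

Let $v$ be one of the truncations $(w-t)_\pm$, $t\in\RR$, and set $\mathcal E(y,s):=\int_{B(y,s)}h^2|\nabla v|^2$. Testing the equation for $w$ against $\theta^2v$ gives $\mathcal E(0,1)\leq C\int_Gh^2v^2$. Applying~\eqref{trace} and rescaling, we find
\begin{equation}\label{Cacc}
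\mathcal E(y,s)\leq C\de\,\mathcal E(y,3s)+C\de^{-n}s^{-2}\Big(\inf_{B(y,3s)}h\Big)^2\int_{B(y,3s)}v^2
\end{equation}
whenever $B(y,60s)\subset O$.

To absorb the first term on the right, suppose that $B(z,11R)\subset O$ and put
\[
h_0:=\inf_{B(z,R)}h\,,\qquad S:=\sup\big\{(s/R)^{2n+2}\,\mathcal E(y,s):\ B(y,6s)\subset B(z,R)\big\}<\infty\,.
\]
For each pair $(y,s)$ in this supremum, $B(y,3s)$ is covered by a bounded number of balls $B(y',s/2)$ that also enter in it. Furthermore, $\inf_{B(y,3s)}h\leq C(R/s)^nh_0$ by~\eqref{weak}. Hence~\eqref{Cacc} implies
\[
S\leq C\de S+C\de^{-n}R^{-2}h_0^2\int_{B(z,R)}v^2\,.
\]
Fixing a small $\de$ and using that $h\geq h_0$ in $B(z,R)$, we arrive at
\[
\int_{B(z,R/6)}|\nabla v|^2\leq CR^{-2}\int_{B(z,R)}v^2\,,
\]
in which $h$ no longer appears. By a covering argument,
\[
\int_{B(z,r)}|\nabla(w-t)_\pm|^2\leq\frac C{(R-r)^2}\int_{B(z,R)}(w-t)_\pm^2
\]
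for all $t\in\RR$, all $r<R$ and all balls $B(z,R)\subset O$.

This says that $w$ belongs to a De Giorgi class. By the theorems of De Giorgi and of DiBenedetto and Trudinger (see~\cite{DT} and~\cite[Chapter 7]{Giusti}), there are constants $C$ and $\alpha>0$, depending only on $n$ and $\Lambda$, with the following two properties for each ball $B(y,2r)\subset O$. First,
\[
\osc_{B(y,s)}w\leq C(s/r)^\alpha\osc_{B(y,r)}w\qquad\text{for }s\leq r\,.
\]
Second, any function $\pm w+\text{const}$ that is nonnegative in $B(y,2r)$ satisfies Harnack's inequality $\sup\leq C\inf$ in $B(y,r)$.

If $w(y)=0$, Harnack's inequality for $\sup_{B(y,2r)}w_\pm\mp w$ bounds $|w|$ in $B(y,r)$ by $C\sup_{B(y,2r)}w_\pm$. Combining this with the oscillation estimate, we get, for either choice of sign,
\begin{equation}\label{star}
|w(x)|\leq C\Big(\frac{|x-y|}r\Big)^\alpha\sup_{B(y,2r)}w_\pm\qquad\text{if }w(y)=0\text{ and }|x-y|\leq r\,.
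\end{equation}

\subsubsection*{Step 3: A forbidden neck}

Write $x=(x',x_n)$ and, for small $\eta>0$, consider
\[
P_\eta(x):=\eta+x_n^2-4x_n^3-|x'|^2\,.
\]
Its zero set $Z_\eta$ is a smooth hypersurface of revolution. The set $\{P_\eta>0\}$ consists of an unbounded part in $\{x_n\leq0\}$ and a bounded lobe in $\{x_n>0\}$, which meet along a disk of radius $\sqrt\eta$. The tip of the lobe is a point $(0,t_\eta)$, with $t_\eta\to\frac14$ as $\eta\to0$.

\begin{lemma}\label{L.neck}
If $\eta=\eta(n,\Lambda)$ is small enough, there is no solution of~\eqref{hw} in $O=B_4$ such that $w$ has the same sign as $P_\eta$ everywhere.
\end{lemma}

\begin{proof}
Suppose there is one, normalized so that $w(p)=-1$ at $p:=(0,\frac12)$. All the constants below are independent of $\eta$.

Take $x\in B_1$ with $P_\eta(x)<0$, and let $d(x)$ be its distance to $Z_\eta$. Then $x$ can be joined to $p$ by a chain of at most $C(1+|\log d(x)|)$ balls whose doubles lie in $\{P_\eta<0\}\cap B_4$. Near the origin one moves horizontally away from the axis. The distance to $Z_\eta$ then grows linearly, because the profile $(\eta+x_n^2-4x_n^3)^{1/2}$ is uniformly Lipschitz for $|x_n|\leq\frac15$. Away from the origin the hypersurfaces $Z_\eta$ converge smoothly as $\eta\to0$, and the claim is clear. By Harnack's inequality,
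\begin{equation}\label{chain}
C^{-1}d(x)^N\leq w_-(x)\leq Cd(x)^{-N}
\end{equation}
for some $N=N(n,\Lambda)>0$.

Next we bound $w_-$ up to $Z_\eta$, by an argument of Carleson type as in~\cite{CFMS}. Let $x_0$ maximize $(1-|x|)^Nw_-(x)$ in $B_1$, and set $D:=1-|x_0|$. Then $w_-\leq2^Nw_-(x_0)$ in $B(x_0,D/2)$. If $d(x_0)<\kappa D$ with $\kappa\leq\frac18$, we can apply~\eqref{star} at a point of $Z_\eta$ closest to $x_0$, with $r=D/8$, to get
\[
w_-(x_0)\leq C(8\kappa)^\alpha2^Nw_-(x_0)\,.
\]
This is impossible for a small fixed $\kappa$. Therefore $d(x_0)\geq\kappa D$, and~\eqref{chain} shows that the maximum is at most $C$. In particular, $w_-\leq C$ in $B_{3/4}$.

Each point of the disk $\{x_n=0,\ |x'|\leq\sqrt\eta\}$ is within distance $\sqrt\eta$ of its rim, where $w=0$. So~\eqref{star}, with $r=\frac14$ and the sign $-$, gives $w\leq C\eta^{\alpha/2}$ on this disk. By the maximum principle, the same bound holds in the whole lobe.

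We now use~\eqref{star} at the tip of the lobe, with $r=\frac1{20}$ and the sign $+$. It shows that $|w|\leq C\eta^{\alpha/2}$ at the point $(0,0.28)$. But $|w|\geq C^{-1}$ at this point by~\eqref{chain}, which is a contradiction for small $\eta$.
\end{proof}

\subsubsection*{Step 4: Construction of the hypersurface}

Let $\Si$ be a dividing hypersurface and fix $l\geq1$ and $K\geq0$. Take $l+1$ small disjoint coordinate balls centered on $\Si$, each identified with $B_6$ after a dilation. We can assume that in each of them $\Si=\{x_n=0\}$ and $g$ is within a factor of two of a constant multiple of the Euclidean metric. If the balls are small enough, the solution of $\De\psi=K\psi$ with $\psi=1$ on $\pd B_6$ satisfies $\frac12\leq\psi\leq1$. The matrix
\[
A:=\psi^2\sqrt{\det g}\;g^{-1}
\]
then has, up to a constant factor, its eigenvalues in $[2\Lambda^{-1},\Lambda/2]$ for some $\Lambda=\Lambda(n)$. Let $\eta$ be given by Lemma~\ref{L.neck}.

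The set $Z_\eta\cap B_4$ is obtained by revolving a simple arc that runs from the axis to $\pd B_4$. Hence a rotationally symmetric isotopy supported in $B_6$ takes $\{x_n=0\}$ to a hypersurface that coincides with $Z_\eta$ in $B_4$. Doing this in each ball, we get a hypersurface $\Si'$ that is isotopic and $C^0$-close to $\Si$.

Suppose that $V\geq-K$ is smooth, that $-\De-V$ has at most $l$ negative eigenvalues, and that $\Si'$ is the zero set of a solution of $\De u+Vu=0$. As there are $l+1$ disjoint balls, $Q_V\geq0$ on $C_c^\infty(B_6)$ for one of them. The first Dirichlet eigenvalue of $-\De-V$ in $B_5$ is then positive, so there is a positive solution $h_1$ of $\De h_1+Vh_1=0$ in $B_5$. The functions
\[
h:=h_1/\psi\,,\qquad w:=u/h_1
\]
satisfy~\eqref{hw}, with $\mu=(V+K)h_1\psi\sqrt{\det g}\geq0$. By the strong maximum principle $u$ changes sign across $\Si'$, so $w$ or $-w$ has the sign of $P_\eta$ in $B_4$. This contradicts Lemma~\ref{L.neck}.

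If $\Si'$ is replaced by its image under a diffeomorphism that is $C^1$-close to the identity, we compose the charts with it. This changes $A$ only slightly, so the argument still applies. We have thus shown the following.

\begin{theorem}\label{T.low}
Let $n\leq4$, $l\geq1$ and $K\geq0$. Any dividing hypersurface is isotopic and arbitrarily $C^0$-close to a hypersurface $\Si'$ with this property: if $V\geq-K$ is smooth and $-\De-V$ has at most $l$ negative eigenvalues, then neither $\Si'$ nor any sufficiently $C^1$-small deformation of it is the zero set of a solution of $\De u+Vu=0$.
\end{theorem}

Part~(ii) of Theorem~\ref{T.main} is the case $V=\la_j\rho$ with $j\leq l$.

\section{Applications}

We now transfer the two halves of the main theorem to Laplace eigenfunctions of Kähler and conformal metrics, and to manifolds with boundary.

\subsection{Metrics in a Kähler class}

The volume is fixed in a Kähler class, so one cannot simply add mass. We will instead imitate a density by many small resonators, built with Calabi's rotationally symmetric ansatz~\cite{Calabi}.

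\begin{proof}[Proof of Theorem~\ref{T.Kahler}]
Since $n=2m\geq6$, Section~\ref{S.high} provides a density $\rho$ and a solution $u$ of $\De u+\rho u=0$ with regular zero set $\Si$, such that $Q_\rho$ has index $k$ and nullity one. We make three successive approximations.

\emph{Removing the density near $\Si$.} Let $\zeta$ be the cutoff of Section~\ref{S.high}, for a new small value of $\de$, and fix $p>n$. We have $\|\zeta\rho\|_{L^p}\to0$ and $\|\zeta\rho u\|_{L^p}=O(\de^{1+1/p})$. By the perturbation theory of a simple eigenvalue, there is a constant multiple $\rho'$ of $(1-\zeta)\rho$ such that $Q_{\rho'}$ has index $k$ and nullity one, with a null function $u'$ satisfying $\|u'-u\|_{C^1}=o(\de)$. For small $\de$, the zero set of $u'$ is therefore $C^1$-close to $\Si$ and disjoint from $\supp\rho'$.

\emph{Discretization.} Take a maximal $\ell$-separated set $\{p_i\}$ in $\supp\rho'$. Partition $\supp\rho'$ into the corresponding Voronoi cells $T_i$, and discard those with $\int_{T_i}\rho'=0$. In Kähler normal coordinates at $p_i$, the potential of $\omega$ is $|z|^2+O(|z|^4)$. Cutting off the error term, we make the metric flat in the balls $B_i:=\{|z|<b\}$, $b:=\ell/10$. This preserves the class and changes the metric by $O(\ell)$ in the $C^1$ norm.

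Set $q_i:=\int_{T_i}\rho'u'$, so that $\sum q_i=0$. Let $\si_i$ be the uniform probability measure on $\pd B_i$, and let $v$ be the solution of $-\De v=\sum q_i\si_i$ in the new metric that has the same mean as $u'$.

We claim that, as $\ell\to0$, $v$ tends to $u'$ uniformly on $M$ and in $C^1$ near the zero set of $u'$. Indeed, if each $\si_i$ is replaced by the uniform probability measure on $B_i$, the right-hand side stays bounded and converges weakly to $\rho'u'$, so the solution converges in $C^1$ by the $W^{2,p}$ estimates. By Newton's theorem, and up to an additive constant that tends to zero, this replacement changes the solution only inside the balls, and there by $O(\ell^2)$.

Write $\bar\vp_i:=\int\vp\,d\si_i$ and $\kappa_i:=q_i/\bar v_i=(1+o(1))\int_{T_i}\rho'>0$. Then $v$ is a null function of the form
\[
\widetilde Q(\vp):=\int_M|\nabla\vp|^2-\sum_i\kappa_i\bar\vp_i^2\,.
\]
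By the Poincar\'e and trace inequalities, $\widetilde Q\to Q_{\rho'}$ in norm on $H^1(M)$. So we can fix $\ell$ such that $\widetilde Q$ has index $k$ and nullity one, $v$ does not vanish on the closed balls $\overline{B_i}$, and the zero set of $v$ is regular and $C^1$-close to $\Si$.

\emph{The resonators.} Write the round metric of $\mathbb S^{2m-1}$ as $\vartheta^2+g_H$, where $\vartheta$ is dual to the Hopf field. On $B_i$ consider
\[
\frac{dx^2}{4\Theta(x)}+\Theta(x)\,\vartheta^2+x\,g_H\,,\qquad \Theta(x):=\frac x{1+T\xi(x)}\,,\qquad 0\leq x\leq b^2\,.
\]
Here $T\geq0$, and $\xi\geq0$ is a nonzero smooth function supported in $(0,a^2)$, with $a\ll b$. For $T=0$ this is the flat metric, with $x=|z|^2$. In general it is the Kähler metric with potential $F(\log|z|^2)$, where $F'=x$, $F''=\Theta(x)$, and $x=|z|^2$ for $|z|\geq a$. Near the origin $x$ is a multiple of $|z|^2$, so the metric is smooth. For $|z|\geq a$ the potential is $|z|^2$ plus a constant, so the metric extends to one in the class of $\omega$. In the coordinate $x$, the volume form does not depend on $T$.

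Let $\tau>0$ be small and consider $\int(|\nabla\vp|^2-\tau\vp^2)$ in the new metric. The first Dirichlet eigenvalue of $B_i$ decreases continuously to $0$ as $T\to\infty$. We only use values of $T$ for which it exceeds $\tau$. We can then minimize the integral over $B_i$ with given boundary values, and the minimum splits into two parts.

The constant part of the boundary values contributes $-\kappa(T)\bar\vp_i^2$. The function $\kappa(T)$ is continuous and strictly increasing, it is $O(\tau)$ at $T=0$, and it tends to infinity as the Dirichlet eigenvalue approaches $\tau$. So for $|s|\leq\frac12$ and small $\tau$ there is $T=T_i(s)$, continuous in $s$, with $\kappa(T)=(1+s)\kappa_i$.

The remaining part involves functions with zero mean on each sphere. Since $\Theta\leq x$, these satisfy $\int|\nabla\vp|^2\geq\int\vp^2/x$ over $\{x<a^2\}$, so this region contributes a nonnegative amount when $\tau a^2\leq1$. The minimum therefore lies between the minima for the flat annulus $\{a<|z|<b\}$ with a free and with a zero condition at $|z|=a$. Expanding in spherical harmonics, both equal $1+o(1)$ times the energy of the flat harmonic extension as $a,\tau\to0$.

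This minimization reduces our form to a form on $H^1(M\backslash\bigcup_i\overline{B_i})$ with the same index and nullity. As $a,\tau\to0$, the reduced form converges in norm, uniformly in $s$, to the analogous reduction of $\widetilde Q-s\sum\kappa_i\bar\vp_i^2$. For small $s_0>0$, the limit is nondegenerate of index $k$ at $s=-s_0$ and of index $k+1$ at $s=s_0$, because $\bar v_i\neq0$. By continuity, for small $a$ and $\tau$ there is $|s|<s_0$ such that $\tau$ is the $k^{\mathrm{th}}$ Laplace eigenvalue of the new metric and is simple.

As $s_0,a,\tau\to0$, the eigenfunction, suitably normalized, converges to $v$ in $H^1$ outside the balls. The expansion above shows that it stays bounded in $H^1$ on the annuli $\{b/2<|z|<b\}$. By elliptic regularity, it then converges in $C^1$ on $M\backslash\bigcup_iB_i$. In particular it has a constant sign on each $\pd B_i$. It has the same sign in $B_i$ by the maximum principle, which applies since the first Dirichlet eigenvalue exceeds $\tau$. Its nodal set is thus $C^1$-close to that of $v$, and hence to $\Si$.
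\end{proof}

\subsection{Metrics in a conformal class}

In low dimensions, Theorem~\ref{T.low} restricts the nodal sets of the Laplace--Beltrami operator itself. The following should be compared with the $C^0$ approximation theorem of~\cite{EPS}.

\begin{proposition}\label{P.conformal}
Let $n\leq4$ and $l\geq1$. Consider the metrics conformal to $g$, which for $n=3,4$ we require to have nonnegative scalar curvature. Every dividing hypersurface is isotopic to a hypersurface $\Si'$ such that no sufficiently $C^1$-small deformation of $\Si'$ is the nodal set of an eigenfunction, with eigenvalue at most $\la_l$, of any of these metrics.
\end{proposition}

\begin{proof}
For $n=2$ the conformal factor is a density, and Theorem~\ref{T.low} applies directly. For $n=3,4$, let $\tilde g=\psi^{4/(n-2)}g$, call $R$ and $\tilde R$ the scalar curvatures of $g$ and $\tilde g$, and set $c_n:=\frac{n-2}{4(n-1)}$. By the covariance of the conformal Laplacian,
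\[
\int_M\big(|\nabla\vp|_{\tilde g}^2-\la\vp^2\big)\,dV_{\tilde g}=Q_V(\psi\vp)\,,\qquad V:=(\la+c_n\tilde R)\,\psi^{4/(n-2)}-c_nR\,.
\]
If $\vp$ is an eigenfunction with eigenvalue $\la\leq\la_l$, then $\psi\vp$ solves $\De u+Vu=0$ and $-\De-V$ has at most $l$ negative eigenvalues. As $V\geq-c_n\max|R|$, we can apply Theorem~\ref{T.low}.
\end{proof}

\subsection{Dirichlet eigenfunctions}

In this subsection $M$ is a compact connected manifold with boundary, and its Dirichlet eigenvalues are numbered starting from $1$. A hypersurface in the interior of $M$ is dividing if it is the regular zero set of a smooth function that does not vanish on $\pd M$. Theorem~\ref{T.Payne} is a special case of the next result, since a closed connected hypersurface divides a Euclidean domain containing it into two regions.

\begin{proposition}\label{P.Dirichlet}
Let $n\geq5$ and let $\Si$ be a dividing hypersurface in the interior of $(M,g)$ with $k+1$ regions. There is a density for which the $(k+1)^{\mathrm{th}}$ Dirichlet eigenvalue is simple and its eigenfunction has interior nodal set $\Si$.
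\end{proposition}

\begin{proof}
Extend $g$ to a smooth metric on the double of $M$. The union of $\Si$, its mirror image and $\pd M$ is a dividing hypersurface with $2k+2$ regions, as one sees by giving opposite signs to mirror regions. Section~\ref{S.high} yields a density $\rho$ with $N(\rho)\leq2k+2$ and a solution of $\De u+\rho u=0$ with this nodal set.

The restriction of $u$ to $M$ is a Dirichlet eigenfunction with eigenvalue $1$ and $k+1$ nodal domains. We conclude with an argument in the spirit of~\cite{AHH}. If $Q_\rho$ were nonpositive on a subspace of $H_0^1(M)$ of dimension $k+2$, we could add to it the restrictions of $u$ to the $k+1$ mirror regions and obtain $N(\rho)\geq2k+3$. Hence there are at most $k+1$ Dirichlet eigenvalues in $(0,1]$, and the statement follows from Courant's theorem.
\end{proof}

\begin{thebibliography}{99}\frenchspacing

\bibitem{AHH}
A. Ancona, B. Helffer, T. Hoffmann-Ostenhof, Nodal domain theorems \`a la Courant, Doc. Math. 9 (2004) 283--299.

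\bibitem{BS}
P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021) 453--477.

\bibitem{BBM}
J. Bourgain, H. Brezis, P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal control and partial differential equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{CFMS}
L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, Indiana Univ. Math. J. 30 (1981) 621--640.

\bibitem{Calabi}
E. Calabi, Extremal K\"ahler metrics, in \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102 (1982) 259--290.

\bibitem{Colin}
Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien, Comment. Math. Helv. 61 (1986) 254--270.

\bibitem{DT}
E. DiBenedetto, N.S. Trudinger, Harnack inequalities for quasi-minima of variational integrals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984) 295--308.

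\bibitem{EP}
A. Enciso, D. Peralta-Salas, Eigenfunctions with prescribed nodal sets, J. Differential Geom. 101 (2015) 197--211.

\bibitem{EPS}
A. Enciso, D. Peralta-Salas, S. Steinerberger, Prescribing the nodal set of the first eigenfunction in each conformal class, Int. Math. Res. Not. (2017); arXiv:1503.05105.

\bibitem{Freitas}
P. Freitas, Closed nodal lines and interior hot spots of the second eigenfunction of the Laplacian on surfaces, Indiana Univ. Math. J. 51 (2002) 305--316.

\bibitem{GT}
D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Giusti}
E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, River Edge, 2003.

\bibitem{KS}
M. Karpukhin, D. Stern, Existence of harmonic maps and eigenvalue optimization in higher dimensions, arXiv:2207.13635.

\bibitem{KM}
T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994) 137--161.

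\bibitem{Komen}
R. Komendarczyk, On the contact geometry of nodal sets, Trans. Amer. Math. Soc. 358 (2006) 2399--2413.

\bibitem{Krauz}
Y. Krauz, Constructing Riemannian metrics with prescribed nodal sets for Laplacian eigenfunctions, arXiv:2501.06352.

\bibitem{LN}
C.S. Lin, W.M. Ni, A counterexample to the nodal domain conjecture and a related semilinear equation, Proc. Amer. Math. Soc. 102 (1988) 271--277.

\bibitem{Lisi}
S.T. Lisi, Dividing sets as nodal sets of an eigenfunction of the Laplacian, Algebr. Geom. Topol. 11 (2011) 1435--1443.

\bibitem{Yau}
S.T. Yau, Open problems in geometry, Proc. Sympos. Pure Math. 54, Amer. Math. Soc., Providence, 1993, 1--28.

\end{thebibliography}

\end{document}
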